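\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{{\bm\alpha}}
\newcommand{\bl}{{\bm\ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\allowdisplaybreaks

\title{Exact Minimax Drift Estimation for Multidimensional\\ Stochastic Differential Equations under Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
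\maketitle

\begin{abstract}
A diffusion is recorded through its projection onto a random moving convex set, and its drift is to be estimated from $N$ independent paths. We construct an estimator that adapts to anisotropic smoothness and satisfies an oracle inequality with leading constant tending to one. It requires no smoothness of the occupation density, no independence of the censoring, and no semimartingale property of the observed path. For constant dispersion and every independent polyhedral censoring law, we find the exact asymptotic minimax risk over anisotropic Sobolev balls. In particular, the uncensored rate survives if and only if the reciprocal of the visibility probability is integrable. When the visibility $\pi$ tends to zero, the worst-case effective sample size is $N\pi$. Censoring by balls is different: in dimension at least two, with known constant dispersion, it loses no information at all.
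\end{abstract}

\section{Introduction}

We study a diffusion that can be followed only through a moving window. Let $X^{(1)},\dots,X^{(N)}$ be independent $\R^d$-valued solutions of
\begin{equation}\label{sde}
dX(t)=b(X(t))\,dt+\Sigma(X(t))\,dW(t),\qquad X(0)=x_0,\quad t\in[0,T].
\end{equation}
Each path comes with a random nonempty closed convex set $D^{(i)}(t)$. Given $0<t_0<T$, the data are
\begin{equation}\label{obs}
Y^{(i)}(t)=\Pi_{D^{(i)}(t)}X^{(i)}(t),\qquad
\delta^{(i)}(t)=\one_{\{X^{(i)}(t)\in\Int D^{(i)}(t)\}},\qquad t\in[t_0,T],
\end{equation}
where $\Pi$ is the Euclidean projection. We want to estimate $b$ in $L^2(I)$, for a compact set $I$ of positive measure.

This model is due to Huang~\cite{H}, who treats polyhedral windows and balls driven by a continuous semimartingale independent of $X$. Let $\overline f$ be the occupation density of the uncensored observations and $m_I=\inf_I\overline f$. The main risk bound of that paper \cite[Theorem~3.10]{H}, for an adaptive Nadaraya--Watson estimator, has order
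\[
m_I^{-2}\bigl(N^{-2\bar\beta/(2\bar\beta+d)}+N^{-2\bar\beta'/(2\bar\beta'+d)}\bigr),
\]
where $\bar\beta,\bar\beta'$ are the harmonic means of the smoothness indices of $\overline f$ and $b\overline f$. Its lower bound \cite[Corollary~4.2]{H} is $cN^{-s}$, with
\[
s=\frac{2\bar\alpha}{2\bar\alpha+d}
\]
and $\bar\alpha$ the corresponding mean for $b$ itself. The two are matched there by assuming that $\overline f$ is as smooth as $b$. Yet $\overline f$ jumps as soon as a fixed threshold is applied to a fraction of the paths. Moreover, the lower bound does not measure the cost of censoring \cite[Remark~4.3]{H}, and the regime of vanishing visibility is posed as an open problem \cite[Section~6]{H}.

We show that the cost of censoring is measured by
\[
V_b=\int_I\frac{\tr(\Sigma\Sigma^\top)(x)}{f_b(x)}\,dx,\qquad f_b=(T-t_0)\overline f .
\]
Our results are as follows.
\begin{enumerate}[label=(\alph*),leftmargin=*]
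\item \emph{Adaptation.} If $f_b$ is bounded below near $I$, one estimator has risk $O((V_b/N)^s)$ on anisotropic Nikol'skii classes (Corollary~\ref{cor:adapt}). These include the classes of the lower bound of \cite{H}. The windows are arbitrary convex sets, they may depend on $X$, their law is unknown, and $f_b$ is only measurable. The factor $m_I^{-2}$ becomes $V_b^s\le Cm_I^{-s}$.
\item \emph{The exact risk.} Let $I$ be a cube and $\Sigma$ be constant. For every independent polyhedral censoring law with $V_b<\infty$, and for the Sobolev ball of radius $L$,
\[
\lim_{N\to\infty}\ \inf_{\widetilde b}\ \sup_b\ (N/V_b)^s\,\E_b\|\widetilde b-b\|_{2,I}^2=\mathsf P_\al L^{2(1-s)},
\]
with an explicit constant $\mathsf P_\al$. If $V_b=\infty$, the rate $N^{-s}$ is unattainable (Theorem~\ref{thm:exact}). The estimator in (a) attains this constant whenever it applies.
\item \emph{Vanishing visibility.} Over censoring laws of visibility at least $\pi$, the worst minimax risk has order $(1+N\pi)^{-s}$, for all $N$ and $\pi$ (Theorem~\ref{thm:vanish}).
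\end{enumerate}
The lower bound in (b) concerns the whole record \eqref{obs}, including the motion of $Y$ along the boundary of the window. This is its main difficulty. We prove that the censored times carry a negligible amount of information, by sliding the hidden path inside the normal cones of the window. The conclusion is false for balls, and for state-dependent $\Sigma$ (Proposition~\ref{prop:recover}).

For fully observed independent paths, drift estimation was studied by Comte and Genon-Catalot~\cite{CG}, Denis, Dion-Blanc and Martinez~\cite{DDM}, Marie and Rosier~\cite{MR}, and Della Maestra and Hoffmann~\cite{DH}. These works concern risk bounds and rates. Exact constants go back to Pinsker~\cite{Pin}. In regression, the analogue of $V_b$ appears in Efromovich and Pinsker~\cite{EP}; see Efromovich~\cite{E96,E11} for censored and missing data. For one long, fully observed ergodic trajectory, sharp adaptive results are due to Dalalyan~\cite{Dal} and Strauch~\cite{Str}. We know of no earlier exact constant for independent paths.

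Several of our tools are classical. The estimator combines Le Cam's one-step correction, hold-out selection, hyperbolic cross spaces as in Neumann~\cite{Neu}, and the control of empirical Gram matrices of Cohen, Davenport and Leviatan~\cite{CDL}. The lower bound uses local priors in the manner of Golubev and Nussbaum~\cite{GN} and the van Trees argument~\cite{GL}.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:est} gives the estimator and its risk, and Section~\ref{sec:minimax} contains the minimax results. All proofs are in the appendices.

\medskip
\textit{Notation.} We write $a=\Sigma\Sigma^\top$, $\|\cdot\|_{2,U}$ for the norm of $L^2(U)$, $|U|$ for Lebesgue measure, and $\mathcal F$ for the unitary Fourier transform. Products, quotients and inequalities between vectors are componentwise. For $\bl\in\mathbb N_0^d$, $|\bl|=\sum_j\ell_j$. Scalar operators act on vector fields coordinate by coordinate. Superscripts $(i)$ are dropped for a generic path, and $C$ may change from line to line.

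\section{Model and assumptions}\label{sec:model}

\subsection{Stochastic integrals over visible times}

Let $\mathcal B(B)$ be the set of Borel vector fields with $|b(0)|\le B$ and $|b(x)-b(y)|\le B(1\vee|x-y|)$ for all $x,y$. Every Lipschitz field and every bounded field belongs to some $\mathcal B(B)$. The next two assumptions hold throughout.

\begin{assumption}\label{ass:coef}
$\Sigma$ is bounded and Lipschitz, $a$ is uniformly positive definite, and $b\in\mathcal B(B)$.
\end{assumption}

\begin{assumption}\label{ass:cens}
The triples $(X^{(i)},W^{(i)},D^{(i)})$ are i.i.d. In some filtration satisfying the usual conditions, $W$ is a Brownian motion, $X$ is adapted and $\delta$ is progressively measurable. Almost surely, $\{t:\delta(t)=1\}$ is relatively open in $[0,T]$.
\end{assumption}

Openness holds whenever $\{(t,x):x\in\Int D(t)\}$ is open, as in all the examples of \cite{H}. The following two conditions are imposed only where stated.
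\begin{itemize}[leftmargin=2.2em]
\item[(I)] $D$ is independent of $(X,W)$, and its law does not depend on $b$.
\item[(P)] $D(t)=\{y:My\le c(t)\}$ for a fixed matrix $M$ and a continuous process $c$, and $\{y:My<c(t)\}$ is nonempty for all $t$.
\end{itemize}
Condition (P) contains the polyhedral model of \cite[Assumption~2.2]{H}, and also the uncensored model ($M=0$, $c=1$).

The integral identity of \cite[Theorem~2.6]{H} is derived from an It\^o formula for the projection. No regularity of the projection is in fact needed.

\begin{proposition}\label{prop:int}
Let $H$ be bounded and progressively measurable. For $p\in\mathbb N$ and $1\le k<p$, put $t_k=kT/p$, $\sigma_k=t_{k+1}\wedge\inf\{t\ge t_k:\delta(t)=0\}$, and let $H_k$ be the mean of $\delta H$ over $[(k-1)T/p,t_k]$. Then
\[
\sum_{k:\,\delta(t_k)=1}H_k\bigl(Y(\sigma_k-)-Y(t_k)\bigr)\longrightarrow\int_0^T\delta H\,dX
\quad\text{in probability as }p\to\infty.
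\]
If $Y$ is a continuous semimartingale, the limit equals $\int_0^T\delta H\,dY$.
\end{proposition}

We write $\int\delta H\,dY$ for this limit in all cases. It is a statistic when $\delta H$ is observed and vanishes before $t_0$. The process $\delta(t)\tr a(Y(t))$ is also observed: it is the derivative of the trace of the quadratic variation of $\int\delta\,dY$.

\subsection{The uncensored occupation density}

By Menozzi, Pesce and Zhang~\cite[Theorem~1.2(i)]{MPZ}, the solution of \eqref{sde} is unique in law and its density has two-sided Gaussian bounds. We use the following consequence. On each compact set, the density of $X(t)$ lies between two positive constants, uniformly in $t\in[t_0,T]$ and $b\in\mathcal B(B)$. Hence there is a locally bounded $f_b$ with
\[
\E_b\int_{t_0}^T\delta(t)\varphi(X(t))\,dt=\int\varphi f_b\qquad\text{for all Borel }\varphi\ge0.
\]
Under (I), define the visibility
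\[
G(x)=\frac1{T-t_0}\int_{t_0}^T\PP\bigl(x\in\Int D(t)\bigr)\,dt .
\]
It is lower semicontinuous by Fatou's lemma. On each compact set,
\begin{equation}\label{fG}
c_-G\le f_b\le c_+G,
\end{equation}
where $c_\pm>0$ depend neither on $b\in\mathcal B(B)$ nor on the censoring law.

\section{An adaptive estimator for the drift function}\label{sec:est}

\subsection{Anisotropic smoothness classes}

Fix $\al\in(0,\infty)^d$. Put $\gamma=\sum_j1/\alpha_j=d/\bar\alpha$, so that $s=2/(2+\gamma)$, and let $r_j=\lceil\alpha_j\rceil-1$. The Nikol'skii class $\mathcal N=\mathcal N(\al,L,B)$ consists of the $b\in\mathcal B(B)$ with $\partial_j^ib\in L^2(\R^d)$ for $0\le i\le r_j$ and
\[
\|\partial_j^{r_j}b(\cdot+ze_j)-\partial_j^{r_j}b\|_2\le L|z|^{\alpha_j-r_j},\qquad z\in\R,\ 1\le j\le d.
\]
For $\al\in[1,\infty)^d$, let $\mathcal N_{\rm Lip}$ be the set of its $B$-Lipschitz members. This is the class of \cite[Section~4]{H}. The Sobolev class $\mathcal W=\mathcal W(\al,L,B)$ consists of the $b\in\mathcal B(B)\cap L^2$ with
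\[
[b]^2:=\int\Lambda^2|\mathcal Fb|^2\le L^2,\qquad\Lambda(\xi)=\Bigl(\sum_j|\xi_j|^{2\alpha_j}\Bigr)^{1/2}.
\]
By Plancherel's identity, $\mathcal W(\al,L,B)\subset\mathcal N(\al,2L,B)$. With $v=(2\pi)^{-d}|\{\Lambda\le1\}|$, set
\[
\mathsf P_\al=\frac{\gamma+2}{\gamma}\Bigl(\frac{\gamma v}{(\gamma+1)(\gamma+2)}\Bigr)^{s}.
\]
For $d=1$ this is Pinsker's constant.

\subsection{Construction of the estimator}

Let $J\supset I$ be a finite union of closed cubes of a lattice of mesh $h_0$, and fix an integer $r\ge0$. The \emph{boxes of level $\bl$} are obtained by cutting each cube into $2^{\ell_j}$ equal parts along axis $j$. Let $\mathbb V_\bl$ be the space of functions on $J$ that are polynomial on each box, of degree at most $r$ in each variable. Let $P_\bl$ be the orthogonal projection of $L^2(J)$ onto $\mathbb V_\bl$.

The estimator has two further inputs, a number $m>0$ and a Borel weight $w:J\to(0,1]$. The default choice is $m=1/\log N$ and $w=1$. Put
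\[
n=Nm,\qquad\mu=\lceil\log n\rceil,\qquad k_n=\bigl\lfloor\log_2\bigl(ne^{-\sqrt{\log n}}\bigr)\bigr\rfloor,\qquad\HH=\sum_{|\bl|\le k_n}\mathbb V_\bl,
\]
and let $P_\HH$ be the projection onto $\HH$. Define the observed weight and its occupation density on $J$ by
\[
\varpi(t)=\frac{\delta(t)\one_J(Y(t))\,w(Y(t))}{\tr a(Y(t))},\qquad g=\frac{wf_b}{\tr a}.
\]
For a batch $S\subset\{1,\dots,N\}$ and $u\in\HH^d$, define an operator $\widehat\Gamma_S$ on $\HH$ and an element $\Xi_S(u)$ of $\HH^d$ by
\begin{align*}
\langle\widehat\Gamma_S\varphi,\psi\rangle&=\frac1{|S|}\sum_{i\in S}\int_{t_0}^T\varpi^{(i)}\,(\varphi\psi)(Y^{(i)})\,dt,&&\varphi,\psi\in\HH,\\
\langle\Xi_S(u),\varphi\rangle&=\frac1{|S|}\sum_{i\in S}\int_{t_0}^T\varpi^{(i)}\,\varphi(Y^{(i)})^\top\bigl(dY^{(i)}-u(Y^{(i)})\,dt\bigr),&&\varphi\in\HH^d.
\end{align*}

\emph{One step.} Take $u\in\HH^d$, three disjoint batches $S_0,S,S'$, a compact $U\subset J$, and a finite family of operators $A:L^2(J)\to L^2(U)$. Let $\widetilde\Gamma$ be $\widehat\Gamma_{S_0}$ with its eigenvalues below $m$ raised to $m$. Put
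\[
z=u+\widetilde\Gamma^{-1}\Xi_S(u),\qquad z'=u+\widetilde\Gamma^{-1}\Xi_{S'}(u).
\]
The output is $\widehat Az$, where $\widehat A$ minimizes $\|Az-z'\|_{2,U}$ over the family.

\emph{The smoothers.} For $i\in\mathbb N$, let $\mathcal L_i$ be the set of smooth even functions $\lambda:\R^d\to[0,1]$ equal to $1$ for $|\xi|\le1/i$ and to $0$ for $|\xi|\ge i$. Fix a sequence $\lambda_1,\lambda_2,\dots$ in $\bigcup_i\mathcal L_i$ that contains a uniformly dense subset of each $\mathcal L_i$. To a multiplier $\lambda$ attach the kernels $K(x)=(2\pi)^{-d}\int\lambda(\xi)e^{\mathrm i\xi\cdot x}d\xi$ and $K_\bl(x)=2^{|\bl|}K(2^{\bl}x)$. Write $\bl^+=\bl+\lfloor\log_2\mu\rfloor(1,\dots,1)$. The family $\mathcal A$ consists of the operators
\[
P_\bl\quad(|\bl|\le k_n),\qquad u\mapsto K_\bl*(\one_JP_{\bl^+}u)\quad(|\bl^+|\le k_n,\ \lambda\in\{\lambda_1,\dots,\lambda_\mu\}),
\]
followed by restriction to $I$. Each is a contraction, and its kernel satisfies $A(x,\cdot)\in\HH$.

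\emph{The estimator.} Let $N_1=\lfloor N/\mu^2\rfloor$. Starting from $u=0$, perform $\mu$ steps with $U=J$, the family $\{P_\bl:|\bl|\le k_n\}$, and fresh batches of size $N_1$. Then perform one last step with $U=I$, the family $\mathcal A$, fresh batches $S_0,S'$ of size $N_1$, and all remaining paths in $S$. Its output is $\widehat b_N$.

\subsection{Oracle inequality and adaptive risk bounds}

\begin{theorem}\label{thm:oracle}
There are $n_0$ and $C$, depending only on $d,r,J,T,B,\Sigma$, with the following property. If $n\ge n_0$ and
\begin{equation}\label{design}
m\le g\le m\mu^2\quad\text{a.e. on }J,
\end{equation}
then
\begin{align*}
\bigl(\E_b\|\widehat b_N-b\|_{2,I}^2\bigr)^{1/2}\le{}&\Bigl(1+\frac C\mu\Bigr)\min_{A\in\mathcal A}\Bigl\{\|Ab-b\|_{2,I}^2+\frac1N\int_I\int_J\frac{A(x,y)^2}{g(y)}\,dy\,dx\Bigr\}^{1/2}\\
&+C\mu^{-2}\mathsf r_n+C\varrho_n,
\end{align*}
where $\mathsf r_n^2=\min_{|\bl|\le k_n}\{\|b-P_\bl b\|_{2,J}^2+2^{|\bl|}/n\}$ and $\varrho_n=\mu^{d+3}(\|b-P_\HH b\|_{2,J}+n^{-1/2})$.
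\end{theorem}

\begin{corollary}\label{cor:adapt}
Let $\al\in(0,r+1]^d$ and $L,B>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Under \eqref{design}, $\E_b\|\widehat b_N-b\|_{2,I}^2\le C(Nm)^{-s}$ for $b\in\mathcal N$ and $Nm\ge n_0$. The constant does not depend on $N$, $m$, $w$ or the censoring mechanism.
\item Let $I\subset\Int J$ and $f_->0$, and use the default inputs. Then
\begin{align*}
\limsup_{N\to\infty}\ \sup_{b\in\mathcal N}\ (N/V_b)^s\,\E_b\|\widehat b_N-b\|_{2,I}^2&\le C_{\al,r}L^{2(1-s)},\\
\limsup_{N\to\infty}\ \sup_{b\in\mathcal W}\ (N/V_b)^s\,\E_b\|\widehat b_N-b\|_{2,I}^2&\le\mathsf P_\al L^{2(1-s)},
\end{align*}
where the suprema also run over all censoring mechanisms with $f_b\ge f_-$ on $J$.
\end{enumerate}
\end{corollary}

\begin{remark}
The estimator in (ii) uses none of $\al,L,B,\Sigma,f_-$, nor the censoring law. In the setting of \cite{H}, $G$ is positive on $I$. By lower semicontinuity and \eqref{fG}, a suitable $J$ then exists. So the lower bound of \cite[Corollary~4.2]{H} is attained adaptively, without the smoothness conditions on $\overline f$ and $b\overline f$ in \cite[Remark~4.3]{H}.
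\end{remark}

\section{Minimax risk}\label{sec:minimax}

In this section $I$ is a cube with sides parallel to the axes, and (I) holds. For a class $\mathcal C$ of drifts, let
\[
\mathfrak R_N(\mathcal C)=\inf_{\widetilde b}\sup_{b\in\mathcal C}\E_b\|\widetilde b-b\|_{2,I}^2,
\]
the infimum being over all estimators based on \eqref{obs}. As in \cite[Section~4]{H}, $\Sigma$ and the censoring law are fixed, so estimators may depend on them. We do not assume that $G$ is positive.

\begin{proposition}\label{prop:known}
There is $C$, independent of $N$ and of the censoring law, such that
\[
\mathfrak R_N(\mathcal N)\le C\min\Bigl\{1,\Bigl(\frac1N\int_I\frac{dx}{G(x)}\Bigr)^s\Bigr\}.
\]
\end{proposition}

\begin{theorem}\label{thm:exact}
Assume \textup{(I)} and \textup{(P)}, and let $\Sigma$ be constant. Let $\al\in(0,\infty)^d$ and $L,B>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
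\item If $\int_I1/G<\infty$, then
\[
\lim_{N\to\infty}\ \inf_{\widetilde b}\ \sup_{b\in\mathcal W}\ (N/V_b)^s\,\E_b\|\widetilde b-b\|_{2,I}^2=\mathsf P_\al L^{2(1-s)}.
\]
\item If $\int_I1/G=\infty$, then $N^s\mathfrak R_N(\mathcal W)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nik}
Under the same assumptions, the lower and upper limits of $N^s\mathfrak R_N(\mathcal N)$ lie between $c(\int_I1/G)^s$ and $C(\int_I1/G)^s$, where $c,C>0$ do not depend on the censoring law. The same holds for $\mathcal N_{\rm Lip}$ if $\min_j\alpha_j>1$.
\end{corollary}

For example, let $d=1$, $I=[0,1]$ and $D(t)=(-\infty,\theta]$, with $\PP(\theta>x)=(1-x)^\beta$ on $I$ and $\beta>0$. Here $m_I=0$, and the uncensored rate is attainable exactly when $\beta<1$.

We turn to the problem of vanishing visibility. For $\pi\in(0,1]$, let $\mathfrak G(\pi)$ be the set of censoring laws satisfying (I) and $|I|^{-1}\int_I1/G\le1/\pi$. It contains all such laws with $G\ge\pi$ on $I$.

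\begin{theorem}\label{thm:vanish}
Let $\al\in[1,\infty)^d$, and assume as in \cite{H} that $\Sigma\in C_b^{1+\epsilon}$ for some $\epsilon\in(0,1)$. There are $c,C>0$ such that, for all $N\ge1$ and $\pi\in(0,1]$,
\[
c\,(1+N\pi)^{-s}\le\sup_{\mathfrak G(\pi)}\mathfrak R_N(\mathcal N_{\rm Lip})\le C\,(1+N\pi)^{-s}.
\]
The lower bound is realized by coordinatewise right censoring with $G=\pi$ on $I$.
\end{theorem}

Thus consistency for all such laws is possible exactly when $N\pi\to\infty$. If $G\ge\pi$ on $I$, the rate $(N\pi)^{-s}$ is also attained without knowledge of $\al$. Indeed, take $J=I$, $w=\pi/G$, and let $m$ be a small multiple of $\pi$. Then \eqref{fG} gives \eqref{design} for large $N\pi$, and Corollary~\ref{cor:adapt}(i) applies.

Neither (P) nor the constancy of $\Sigma$ can be dropped from Theorem~\ref{thm:exact}.

\begin{proposition}\label{prop:recover}
In each of the following cases, $(X(t))_{t_0\le t\le T}$ is almost surely a function of $(Y(t))_{t_0\le t\le T}$ that does not depend on $b$:
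\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $d\ge2$, $\Sigma$ is constant, and $D(t)=\overline B(0,R(t))$ with unobserved radii $R(t)>0$;
\item $d=2$, $\Sigma(x)=\operatorname{diag}(2+\tanh x_2,1)$, and $D(t)=\{x:x_2\le0\}$.
\end{enumerate}
\end{proposition}

In these cases the minimax risk is that of the uncensored experiment, even if $G=0$ on $I$. Case (a) is the random-ball scheme of \cite[Example~2.7(c)]{H}. In particular, a rate depending on the visibility alone can only be a worst-case rate, as in Theorem~\ref{thm:vanish}.

\section{Concluding remarks}

Three questions remain. First, we have not found the exact constant for general curved windows or state-dependent dispersion, where the hidden state may be only partly recoverable. Second, Theorem~\ref{thm:exact} concerns a fixed law and Theorem~\ref{thm:vanish} a worst case. We do not treat every individual sequence of polyhedral laws with vanishing visibility. Third, our estimators use $G$ when \eqref{design} fails for $w=1$. We do not know whether this can be avoided.

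\appendix
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{sec:model}}

\subsection{Proof of Proposition~\ref{prop:int}}

Each $\sigma_k$ is a stopping time, and $Y=X$ on $[t_k,\sigma_k)$. So the sum equals $\int H^{(p)}dX$, with $H^{(p)}=\sum_kH_k\one_{(t_k,\sigma_k]}$.

Fix a path. If $\delta(t)=0$, then $H^{(p)}(t)=0$ unless $t$ is the right endpoint of a component of the visible set. There are countably many such points. If $\delta(t)=1$ and $t\in(t_k,t_{k+1}]$, openness gives $H^{(p)}(t)=H_k$ for large $p$. This tends to $H(t)$ at Lebesgue points of $\delta H$. Hence $H^{(p)}\to\delta H$ boundedly and almost everywhere, and dominated convergence for It\^o integrals gives the first claim.

For $H=1$, the convergence holds off a countable set of times, which is negligible for any continuous semimartingale. If $Y$ is one, then $\int_0^\cdot H^{(p)}dY=\int_0^\cdot H^{(p)}dX$, and so $\int_0^\cdot\delta\,dY=\int_0^\cdot\delta\,dX$. Integrating a general $H$ against this identity gives the second claim. \qed

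\section{Proofs for Section~\ref{sec:est}}

\subsection{The approximation spaces}

The kernel $P_\bl(x,y)$ vanishes unless $x,y$ lie in the same box $Q$. It satisfies $|P_\bl(x,y)|\le C_{r,d}/|Q|$ and $\int P_\bl(x,y)\,dx=1$.

\begin{lemma}\label{lem:space}
If $(\varphi_i)$ is an orthonormal basis of $\HH$, then
\[
\kappa:=\Bigl\|\sum_i\varphi_i^2\Bigr\|_\infty\le C(k_n+1)^d2^{k_n}.
\]
If $b\in\mathcal N$ and $\max_j\alpha_j\le r+1$, then
\begin{equation}\label{approx}
\|b-P_\bl b\|_{2,J}\le L\sum_j(h_02^{-\ell_j})^{\alpha_j},\qquad\|b-P_\HH b\|_{2,J}\le C2^{-k_n/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
On each cube, $P_\bl$ is a tensor product of projections onto nested univariate spaces. So the $P_\bl$ commute, and $P_\HH\preceq\sum_{|\bl|\le k_n}P_\bl$. Testing this on the element of $\HH$ that represents evaluation at $x$ gives $\sum_i\varphi_i(x)^2\le\sum_{|\bl|\le k_n}P_\bl(x,x)$. This is the first claim.

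By the tensor structure, $\|b-P_\bl b\|_{2,J}$ is at most the sum of the errors of the $d$ univariate projections. On an interval $Q$ of length $h$, choose a polynomial $\mathsf p$ of degree at most $r_j$ such that $u-\mathsf p$ and its first $r_j$ derivatives have mean zero. Poincar\'e's inequality gives
\[
\|u-\mathsf p\|_{2,Q}^2\le\frac{h^{2r_j}}{2h}\int_{-h}^h\int_Q|u^{(r_j)}(x+z)-u^{(r_j)}(x)|^2\,dx\,dz .
\]
Sum over the intervals and integrate over the other variables. The $j$-th error is then at most $Lh^{\alpha_j}$ with $h=h_02^{-\ell_j}$. For the last bound, take $\ell_j=\lfloor k_n/(\gamma\alpha_j)\rfloor$.
\end{proof}

\subsection{Analysis of one step}

Since $m|J|\le\int g\le C$, we have $N\ge n/C$. Hence $N_1m\ge n/(2\mu^2)$ for large $n$. Write $\eta=\mu^{-3}$, and let $\|\cdot\|_{*,U}=(\E\|\cdot\|_{2,U}^2)^{1/2}$.

\begin{lemma}\label{lem:step}
Assume \eqref{design} and $n\ge n_0$. Let $u$ be independent of the three batches, each of size at least $N_1$. Let the family consist of at most $(2\mu)^d(\mu+1)$ contractions with $A(x,\cdot)\in\HH$. Then, for every $A$ in the family,
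\[
\|\widehat Az-b\|_{*,U}\le(1+\eta)\Bigl\{\|Ab-b\|_{2,U}^2+\frac1{|S|}\int_U\int_J\frac{A(x,y)^2}{g(y)}\,dy\,dx\Bigr\}^{1/2}+6\eta\|u-b\|_{*,J}+\varrho_n .
\]
\end{lemma}

\begin{proof}
\emph{The Gram operator.} Let $\Gamma=\E\widehat\Gamma_{S_0}$, so that $\Gamma\varphi=P_\HH(g\varphi)$ and $m\preceq\Gamma\preceq m\mu^2$. We use Tropp's inequality \cite[Theorem~I]{Tro}: independent centered symmetric matrices $M_i$ of order $\mathsf d$ satisfy
\[
\Bigl(\E\Bigl\|\sum M_i\Bigr\|^2\Bigr)^{1/2}\le C\Bigl(\log(2\mathsf d)\Bigl\|\sum\E M_i^2\Bigr\|\Bigr)^{1/2}+C\log(2\mathsf d)\bigl(\E\max\|M_i\|^2\bigr)^{1/2}.
\]
The Gram operator of one path is nonnegative with norm at most $C\kappa$. Its mean square is therefore at most $C\kappa\Gamma$. Also $\dim\HH\le\kappa|J|$. Since $\Gamma\succeq m$, we have $\|\widetilde\Gamma-\Gamma\|\le2\|\widehat\Gamma_{S_0}-\Gamma\|$. So $\eps:=\|\widetilde\Gamma-\Gamma\|/m$ satisfies
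\begin{equation}\label{gram}
(\E\eps^2)^{1/2}\le C\Bigl(\frac{\mu^3\kappa}{N_1m}\Bigr)^{1/2}+C\frac{\mu\kappa}{N_1m}\le\eta .
\end{equation}
The last step uses $\kappa/(N_1m)\le C\mu^{d+2}e^{-\sqrt{\log n}}$, which is eventually smaller than any fixed power of $1/\mu$.

\emph{Decomposition.} By Proposition~\ref{prop:int}, $\Xi_S(u)=P_\HH(g(b-u))+\zeta+\xi$. Here $\zeta$ is the centered $dt$-part and $\xi$ is the $dW$-part. With $Z=\widetilde\Gamma^{-1}\xi$, we get $z=P_\HH b+Z+\Delta$, where
\[
\Delta=\widetilde\Gamma^{-1}\Bigl[(\Gamma-\widetilde\Gamma)(P_\HH b-u)+P_\HH\bigl(g(b-P_\HH b)\bigr)+\zeta\Bigr].
\]
By Cauchy--Schwarz in time,
\[
\E\bigl[\|\zeta\|_{2,J}^2\mid u\bigr]\le\frac{C\kappa}{N_1}\int g|b-u|^2\le m^2\eta^2\|b-u\|_{2,J}^2 .
\]
Now use $\|\widetilde\Gamma^{-1}\|\le1/m$, \eqref{gram}, the independence of $u$ and $\eps$, and $\|P_\HH b-u\|_{2,J}\le\|b-u\|_{2,J}$. With $\beta=\|b-P_\HH b\|_{2,J}$, this gives
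\begin{equation}\label{Delta}
\|\Delta\|_{*,J}\le2\eta\|u-b\|_{*,J}+\mu^2\beta .
\end{equation}
The same holds for $z'=P_\HH b+Z'+\Delta'$.

\emph{Variance.} Since $\varpi\tr a(X)\le1$, It\^o's isometry gives, for $\psi\in\HH$ and $\varphi\in\HH^d$,
\begin{equation}\label{ito}
\sum_{j=1}^d\E\langle\xi,\psi e_j\rangle^2\le\frac{\langle\Gamma\psi,\psi\rangle}{|S|},\qquad\E\langle\xi,\varphi\rangle^2\le\frac1{|S|}\int g|\varphi|^2 .
\end{equation}
From $\Gamma\preceq(1+\eps)\widetilde\Gamma$ we obtain $\widetilde\Gamma^{-1}\Gamma\widetilde\Gamma^{-1}\preceq(1+\eps)^2\Gamma^{-1}$. Moreover,
\[
\langle\Gamma^{-1}\psi,\psi\rangle=\sup_{\varphi\in\HH}\int(2\psi\varphi-g\varphi^2)\le\int\frac{\psi^2}g .
\]
Apply \eqref{ito}, conditionally on $\widetilde\Gamma$, to $\psi=\widetilde\Gamma^{-1}A(x,\cdot)$, and integrate over $x\in U$:
\[
\|AZ\|_{*,U}^2\le\frac{(1+\eta)^2}{|S|}\int_U\int_J\frac{A(x,y)^2}{g(y)}\,dy\,dx .
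\]
We have $AP_\HH=A$ and $\E Z=0$. Hence $\|Az-b\|_{*,U}$ is at most the first term in the lemma plus $\|\Delta\|_{*,J}$.

\emph{Selection.} For $A'$ in the family, let $v_{A'}$ be $A'z-Az$ normalized in $L^2(U)$, or zero if this difference vanishes. Put
\[
\Psi=\beta+\|\Delta'\|_{2,J}+\max_{A'}|\langle v_{A'},Z'\rangle_{L^2(U)}|,\qquad \mathsf x=\|\widehat Az-b\|_{2,U},\qquad \mathsf y=\|Az-b\|_{2,U}.
\]
By the choice of $\widehat A$,
\[
\mathsf x^2\le\mathsf y^2+2\langle\widehat Az-Az,z'-b\rangle_{L^2(U)}\le\mathsf y^2+2(\mathsf x+\mathsf y)\Psi,
\]
so $\mathsf x\le\mathsf y+2\Psi$. The pair $(v_{A'},\widetilde\Gamma)$ is independent of the batch $S'$. By \eqref{ito}, $\E\langle v_{A'},Z'\rangle^2\le\mu^2/(N_1m)\le2\mu^4/n$. Bound the maximum of the squares by their sum and use \eqref{Delta}. The terms in $\beta$ and $n^{-1/2}$ add up to at most $\varrho_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

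Let $u_i$ be the output of the $i$-th preliminary step. Since $\iint P_\bl^2/g\le(\dim\mathbb V_\bl)/m$, Lemma~\ref{lem:step} gives
\[
\|u_{i+1}-b\|_{*,J}\le6\eta\|u_i-b\|_{*,J}+C\mu\,\mathsf r_n+\varrho_n .
\]
We have $\|u_0-b\|_{2,J}\le C$, $6\eta\le1/e$ and $e^{-\mu}\le1/n$. Therefore $\|u_\mu-b\|_{*,J}\le C(\mu\,\mathsf r_n+\varrho_n)$. In the last step, $|S|\ge N-(3\mu+2)N_1\ge(1-5/\mu)N$. One more application of Lemma~\ref{lem:step} proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:adapt}}

Choosing $2^{-\ell_j\alpha_j}\asymp n^{-s/2}$ in \eqref{approx} gives $2^{|\bl|}\asymp n^{1-s}$ and $\mathsf r_n\le Cn^{-s/2}$. Also $\varrho_n\le n^{-1/\gamma+o(1)}+n^{-1/2+o(1)}$, and both exponents exceed $s/2=1/(2+\gamma)$ in absolute value. Taking $A=P_\bl$ proves (i).

In (ii), $g=f_b/\tr a$ lies between two positive constants on $J$. So \eqref{design} holds for large $N$, $V_b=\int_I1/g\asymp1$, and the two remainders are $o(N^{-s/2})$. It remains to bound the minimum over $\mathcal A$. We use that the $\eps$-neighborhood $I^\eps$ of $I$ satisfies $|I^\eps\setminus I|\to0$ as $\eps\to0$.

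\emph{Nikol'skii classes.} Let $\rho^{2+\gamma}=V_b/(NL^2)$, and take $A=P_\bl$ with $\rho^{1/\alpha_j}/2<h_02^{-\ell_j}\le\rho^{1/\alpha_j}$. The bias is at most $dL\rho$. The variance term is at most $C_{\al,r}\rho^{-\gamma}(V_b+o(1))/N$. This gives the first bound.

\emph{Sobolev classes.} Since $|\{\Lambda\le t\}|$ is proportional to $t^\gamma$,
\begin{equation}\label{c12}
c_1:=\int\frac{\Lambda(1-\Lambda)_+}{(2\pi)^d}=\frac{\gamma v}{(\gamma+1)(\gamma+2)},\qquad
c_2:=\int\frac{(1-\Lambda)_+^2}{(2\pi)^d}=\frac{2c_1}\gamma,\qquad
\mathsf P_\al=\frac{c_1+c_2}{c_1}\,c_1^s .
\end{equation}
Consider any sequence of drifts and censoring mechanisms indexed by $N$. Put
\[
\rho^{2+\gamma}=\frac{c_1V_b}{NL^2},\qquad h_j=\rho^{1/\alpha_j},\qquad\ell_j=\lceil\log_2(1/h_j)\rceil .
\]
Passing to a subsequence, we may assume that $2^{\ell_j}h_j\to\tau_j\in[1,2]$. Fix $\eps>0$. Our sequence of multipliers contains a $\lambda$ with
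\[
1-\lambda(\xi)\le(1+\eps)\Lambda(\tau\xi)\quad\text{for all }\xi,\qquad\|K\|_2^2\le(1+\eps)c_2\Big/\prod_j\tau_j .
\]
To see this, approximate $1\wedge(1+\eps'-\Lambda(\tau\xi))_+$ uniformly within a fixed $\mathcal L_i$, for a small $\eps'>0$. For large $N$, the operator $A=K_\bl*(\one_JP_{\bl^+}\,\cdot)$ belongs to $\mathcal A$. On $I$,
\[
Ab-b=(K_\bl*b-b)+K_\bl*\bigl(\one_J(P_{\bl^+}b-b)\bigr)-K_\bl*(\one_{J^c}b).
\]
Because $\Lambda(h\xi)=\rho\Lambda(\xi)$, the first term has norm at most $(1+\eps+o(1))L\rho$. The second is $o(\rho)$ by \eqref{approx}. The third is $o(\rho)$ because $K$ is a Schwartz function, $b$ grows at most linearly, and $I$ is at positive distance from $J^c$.

Next, $A(\cdot,y)=\int K_\bl(\cdot-z)P_{\bl^+}(z,y)\,dz$. The properties of the kernel of $P_{\bl^+}$ give, uniformly in $y\in J$,
\[
\|A(\cdot,y)-K_\bl(\cdot-y)\|_2\le C\mu^{-1}2^{|\bl|/2}\|\nabla K\|_2 .
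\]
The function $K_\bl^2$ has integral $2^{|\bl|}\|K\|_2^2$ and concentrates at the origin. Hence
\[
\int_I\int_J\frac{A(x,y)^2}{g(y)}\,dy\,dx\le2^{|\bl|}\bigl(\|K\|_2^2V_b+o(1)\bigr)\le(1+\eps+o(1))\,c_2\rho^{-\gamma}V_b .
\]
Finally, $L^2\rho^2+c_2\rho^{-\gamma}V_b/N=\mathsf P_\al L^{2(1-s)}(V_b/N)^s$. Let $\eps\to0$. \qed

\section{Proofs for Section~\ref{sec:minimax}}

\subsection{Proof of Proposition~\ref{prop:known}}

Take $J=I$ and $r\ge\max_j\alpha_j$. We may assume that $\int_I1/G\le N$, since otherwise the zero estimator suffices. Let $Q$ be a box of level $\bl$. Let $\varphi$ be the column vector of an orthonormal basis of our polynomials on $Q$, extended by zero, so that $|\varphi|\le C|Q|^{-1/2}$. Define the matrices
\[
\widehat\Gamma=\frac1N\sum_i\int_{t_0}^T\delta^{(i)}\frac{\varphi\varphi^\top}{G}(Y^{(i)})\,dt,\qquad
\widehat\Xi=\frac1N\sum_i\int_{t_0}^T\delta^{(i)}\frac{\varphi}{G}(Y^{(i)})\,d(Y^{(i)})^\top .
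\]
The integrands are square integrable, so $\widehat\Xi$ is defined by truncation. The means are $\Gamma=\int_Q\varphi\varphi^\top f_b/G\succeq c_-$ and $\Xi=\int_Q\varphi b^\top f_b/G$. By \eqref{fG}, Cauchy--Schwarz and It\^o's isometry, in Frobenius norm,
\[
|Q|\,\E|\widehat\Gamma-\Gamma|^2+\E|\widehat\Xi-\Xi|^2\le\frac C{N|Q|}\int_Q\frac1G .
\]
Let $\widetilde\Gamma$ be the Frobenius projection of $\widehat\Gamma$ onto the convex set of symmetric matrices $\succeq c_-$. It is no farther from $\Gamma$ than $\widehat\Gamma$ is. Put $\widehat\beta=\widetilde\Gamma^{-1}\widehat\Xi$ and $\beta=\Gamma^{-1}\Xi$. Then $|\beta|^2\le C|Q|$ and
\[
\widehat\beta-\beta=\widetilde\Gamma^{-1}\bigl(\widehat\Xi-\Xi+(\Gamma-\widetilde\Gamma)\beta\bigr).
\]
Also, $\beta^\top\varphi$ is the projection of $b$ in $L^2(Q,f_b/G)$, so $\|\beta^\top\varphi-b\|_{2,Q}^2\le(c_+/c_-)\|P_\bl b-b\|_{2,Q}^2$.

Let $\check b$ equal $\widehat\beta^\top\varphi$ on each box, and take $2^{-\ell_j\alpha_j}\asymp\rho$ with $\rho\le1$. For every union $U$ of boxes, \eqref{approx} gives
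\begin{equation}\label{local}
\E_b\|\check b-b\|_{2,U}^2\le C\rho^2+\frac{C}{N\rho^\gamma}\int_U\frac1G .
\end{equation}
Choose $U=I$ and $\rho^{2+\gamma}=N^{-1}\int_I1/G$. \qed

\subsection{The information carried by censored times}

Here and in the next subsection, (I) and (P) hold and $\Sigma$ is constant. Let $\PP_b$ be the law of $(X,c)$, and let $\mathcal O$ consist of $c$ and $(Y(t))_{t_0\le t\le T}$. Since $\delta(t)=\one_{\{Y(t)\in\Int D(t)\}}$, the data of one path are a function of $\mathcal O$. We make $c$ measurable at time $0$. Under $\PP_0$, the law for $b=0$, $X$ remains a Brownian motion with covariance $a$. For bounded $b$ and bounded continuous $u$, put
\[
S_u^b=\int_0^Tu(X)^\top a^{-1}\bigl(dX-b(X)\,dt\bigr),\qquad\mathcal I_b(u)=\E_b\bigl[\E_b[S_u^b\mid\mathcal O]^2\bigr].
\]

\begin{lemma}\label{lem:info}
For all $C_0,\eps>0$ there is $\eps_0>0$ with the following property. Let $\|b\|_\infty\le\eps_0$. Let $(u_Q)$ be finitely many continuous vector fields bounded by $C_0$, with disjoint supports of diameter at most $\eps_0$. Then
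\[
\sum_Q\mathcal I_b(u_Q)\le\sum_Q\int u_Q^\top a^{-1}u_Q\,f_0+\eps .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a shift that the observer does not see.} Let $\nu(t)=X(t)-Y(t)$ for $t\ge t_0$. This process is continuous, because the projection onto $\{My\le c\}$ is continuous in $(c,x)$ under strict feasibility. Let $\mathcal K$ be the finite family of closed convex cones generated by subsets of the rows of $M$, including $\{0\}$. The normal cone $\mathsf N(t)$ of $D(t)$ at $Y(t)$ belongs to $\mathcal K$ and contains $\nu(t)$. Hence
\begin{equation}\label{cone}
\Pi_{D(t)}(X(t)+z)=Y(t)\qquad\text{for all }z\in\mathsf N(t).
\end{equation}
For $x\ne0$, let $\mathsf d(x)>0$ be the distance from $x$ to the union of the cones of $\mathcal K$ that do not contain $x$. Put $\mathsf d(0)=0$. For $\kappa,\eta>0$ define
\[
e(t)=\one_{\{t\ge t_0,\ \mathsf d(\nu(t))>\kappa\}}\frac{\nu(t)}{|\nu(t)|},\qquad
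\zeta(t)=\frac1\eta\int_{t-\eta}^te(t')\,dt'+t\,(t_0-t)_+\,e_1 .
\]
The process $\zeta$ is adapted, starts at $0$, has a deterministic Lipschitz constant, and is nonzero on $(0,t_0)$.

Let $\Omega_\eta$ be the event that $|\nu(t)-\nu(t')|\le\kappa$ whenever $|t-t'|\le\eta$. Work on $\Omega_\eta$, and let $t'\in[t-\eta,t]$ with $e(t')\ne0$. Then $\nu(t')$ is at distance at most $\kappa<\mathsf d(\nu(t'))$ from $\mathsf N(t)$, so $\nu(t')\in\mathsf N(t)$. By convexity, $\zeta(t)\in\mathsf N(t)$ for $t\ge t_0$. By \eqref{cone}, on $\Omega_\eta$ all the paths $X^\tau=X+\tau\zeta$, $\tau\ge0$, give the same $\mathcal O$.

As $\eta\to0$, $\PP_0(\Omega_\eta)\to1$, and $\zeta(t)\to e(t)$ for almost every $t\ge t_0$. Moreover, $\delta(t)=0$ and $\nu(t)=0$ together force $X(t)\in\partial D(t)$, which has probability zero by (I). Given $\eps_1>0$, we can therefore choose first $\kappa$ and then $\eta$ so that
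\begin{equation}\label{good}
\PP_0(\Omega_\eta^c)\le\eps_1,\qquad\int_{t_0}^T\PP_0\bigl(\delta(t)=0,\ \zeta(t)=0\bigr)\,dt\le\eps_1 .
\end{equation}

\emph{Step 2: averaging over shifts.} Let $u$ be continuous with $|u|\le C_0$, and let $\|b\|_\infty\le1$. In this step $C$ depends only on $C_0,a,T$. Let $\Phi(\mathcal O)=\E_b[S_u^b\mid\mathcal O]$, and let $\Phi_R$ be $\Phi$ clipped to $[-R,R]$, with $R\ge1$. Since $\E_b\Phi^4\le\E_b(S_u^b)^4\le C$,
\[
\mathcal I_b(u)=\E_b[2\Phi_RS_u^b-\Phi_R^2]+\E_b(\Phi-\Phi_R)^2\le\E_bF+CR\|b\|_\infty+CR^{-2},
\]
where $F=2\Phi_R(\mathcal O)S_u^0-\Phi_R(\mathcal O)^2$ is a functional of $(X,c)$.

By Girsanov's theorem, both $\PP_b$ and the $\PP_0$-law of $(X^\tau,c)$ are absolutely continuous with respect to $\PP_0$. They converge to $\PP_0$ in total variation as $\|b\|_\infty\to0$ and $\tau\to0$. Under both laws, $F$ has $L^2$ norm at most $CR^2$ for small $\tau$. By Cauchy--Schwarz, $\E_bF=\E_0F(X^\tau,c)+o(1)$. Here and below, $o(1)$ refers to $\tau,\|b\|_\infty\to0$ with $R$ and $\zeta$ fixed, and is uniform in $u$.

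By Riemann approximation, $S_u^0$ evaluated at $X^\tau$ is the It\^o integral against $dX^\tau$. It thus equals $S_\tau+O(\tau)$, with $S_\tau=\int_0^Tu(X^\tau)^\top a^{-1}dX$. On $\Omega_\eta$, the shift does not change $\Phi_R(\mathcal O)$. Using \eqref{good}, we get
\[
\mathcal I_b(u)\le\E_0[2\Phi_RS_\tau-\Phi_R^2]+\mathcal E,\qquad\mathcal E=CR^{-2}+CR^2\sqrt{\eps_1}+o(1).
\]
Average this over $\tau=i\tau_0/p$, $i=1,\dots,p$. The inequality $2xy-x^2\le y^2$ and It\^o's isometry give
\begin{equation}\label{avg}
\mathcal I_b(u)\le\E_0\int_0^T\bar u(t)^\top a^{-1}\bar u(t)\,dt+\mathcal E,\qquad\bar u(t)=\frac1p\sum_{i=1}^pu\Bigl(X(t)+\frac{i\tau_0}p\zeta(t)\Bigr).
\end{equation}

\emph{Step 3: random signs.} Apply \eqref{avg} to $u=\sum_Q\pm u_Q$ with independent uniform signs, and average over the signs. Since $\mathcal I_b$ is a quadratic form, the left side becomes $\sum_Q\mathcal I_b(u_Q)$. The integrand on the right becomes $\sum_Q\bar u_Q^\top a^{-1}\bar u_Q$, which is always at most $C$.

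If $\zeta(t)=0$, this integrand equals $\sum_Q(u_Q^\top a^{-1}u_Q)(X(t))$. If $\tau_0|\zeta(t)|>p\eps_0$, each support contains at most one of the $p$ points, so the integrand is at most $C/p$. By \eqref{good},
\[
\sum_Q\mathcal I_b(u_Q)\le\sum_Q\int u_Q^\top a^{-1}u_Qf_0+C\eps_1+\frac Cp+C\int_0^T\PP_0\Bigl(0<|\zeta(t)|\le\frac{p\eps_0}{\tau_0}\Bigr)dt+\mathcal E .
\]
Choose, in this order, $R$ and $p$ large, $\eps_1$ small, $\tau_0$ small, and $\eps_0$ small.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
For $\eps>0$, let $\mathcal W_\eps$ be the set of $b\in C_c^\infty(\Int I;\R^d)$ with $[b]\le L$ and $\|b\|_\infty\le\eps$. If $\min_j\alpha_j>1$, require also $\|\nabla b\|_\infty\le\eps$. Then
\[
\liminf_{N\to\infty}N^s\mathfrak R_N(\mathcal W_\eps)\ge\mathsf P_\al L^{2(1-s)}V_0^s,\qquad V_0=\int_I\frac{\tr a}{f_0}\in(0,\infty].
\]
\end{lemma}

\begin{proof}
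The left side does not increase when $\eps$ decreases. It therefore suffices to prove, for small $\eps$, the bound with $V^\eps=\int_I\tr a/(f_0+\eps)$ in place of $V_0$ and with a factor that tends to one as $\eps\to0$. Constants $C$ may depend on $\eps$, but not on $N$.

\emph{Test functions.} Take $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $2^d\int_{[0,1]^d}(1-\chi^2)\le\eps$. For $k\in\mathbb N^d$, put $\psi_k(x)=\chi(x)\prod_j\sqrt2\sin(\pi k_jx_j)$. Then $1-\eps\le\|\psi_k\|_2^2\le1$, and the $\psi_k$ satisfy Bessel's inequality.

For $R>0$, let $t_k=\Lambda(\pi k/R)$, and keep only the finitely many $k$ with $\eps\le t_k<1$. Fix $R$ so large that
\begin{gather}
\int\Lambda(\xi/R)^2|\mathcal F\psi_k(\xi)|^2d\xi\le(1+\eps)t_k^2\quad\text{for all these }k,\label{R1}\\
R^{-d}\sum_kt_k(1-t_k)\le(1+\eps)c_1,\qquad R^{-d}\sum_k(1-t_k)\ge(1-\eps)c^\eps,\label{R2}
\end{gather}
where $c^\eps=(2\pi)^{-d}\int_{\{\eps\le\Lambda<1\}}(1-\Lambda)$. Note that $c^\eps\to c_1+c_2$ as $\eps\to0$, in the notation \eqref{c12}. The inequalities \eqref{R2} hold by convergence of Riemann sums. For \eqref{R1}, $\mathcal F\psi_k$ is a combination of the $2^d$ translates of $\mathcal F\chi$ by $(\pm\pi k_j)_j$. The function $\mathcal F\chi$ decays rapidly, $\Lambda$ is continuous with polynomial growth, and $k/R$ stays bounded.

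Now put
\[
\rho^{2+\gamma}=\frac{(1+\eps)^3c_1V^\eps}{NL^2},\qquad h_j=\rho^{1/\alpha_j}.
\]
Consider the boxes $Q\subset I$ of a grid with sides $Rh_j$. They have lower corners $x_Q$ and volume $|Q|=R^d\rho^\gamma$. Let $(\mathsf e_p,a_p)_{p\le d}$ be orthonormal eigenvectors of $a$ and their eigenvalues. For $\iota=(Q,k,p)$, define
\[
\phi_\iota(x)=|Q|^{-1/2}\psi_k\Bigl(\frac{x-x_Q}{Rh}\Bigr)\mathsf e_p,\qquad f_Q=\eps+\frac1{|Q|}\int_Qf_0,\qquad\sigma_\iota^2=\frac{a_p}{Nf_Q}\,\frac{1-t_k}{t_k}\le\frac CN .
\]
The box averages of $f_0$ converge to $f_0$ in $L^1(I)$, as one sees by approximating $f_0$ with continuous functions. Hence
\begin{equation}\label{Vsum}
\sum_Q|Q|\,\frac{\tr a}{f_Q}\to V^\eps .
\end{equation}

\emph{The prior.} Fix a symmetric, compactly supported $C^1$ density with variance at most $1$ and Fisher information at most $1+\eps$. A smoothly truncated and rescaled Gaussian density will do. Let the $\theta_\iota/\sigma_\iota$ be independent with this density, and set $b_\theta=\sum_\iota\theta_\iota\phi_\iota$. Since $N^{-1}\asymp\rho^{2+\gamma}$,
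\[
\|b_\theta\|_\infty\le C\rho,\qquad\|\partial_jb_\theta\|_\infty\le C\rho^{1-1/\alpha_j}.
\]
By scaling, \eqref{R1} says that $[\phi_\iota]^2\le(1+\eps)t_k^2/\rho^2$. With \eqref{R2} and \eqref{Vsum},
\[
\E[b_\theta]^2\le\frac{(1+\eps)^2c_1(V^\eps+o(1))}{N\rho^{2+\gamma}}=\frac{L^2}{1+\eps}+o(1).
\]
Write $[b_\theta]^2=\theta^\top\mathsf M\theta$. For an integer $\bar r\ge\max_j\alpha_j$, we have $\rho^2\Lambda(\xi)^2\le\sum_j(1+|h_j\xi_j|^{2\bar r})$. The right side is the symbol of a differential form, for which distinct boxes do not interact. Hence $\|\mathsf M\|\le C\rho^{-2}$. The matrix $\mathsf M$ has order $O(\rho^{-\gamma})$, so
\[
\operatorname{Var}\bigl([b_\theta]^2\bigr)\le CN^{-2}\tr(\mathsf M^2)\le CN^{-2}\rho^{-\gamma-4}\le C\rho^\gamma\to0 .
\]
Thus $b_\theta\in\mathcal W_\eps$ with probability tending to one. Clip any estimator $\widetilde b$ pointwise to the ball of radius $C\rho$. This does not increase its loss at any $b_\theta$. Consequently, $\mathfrak R_N(\mathcal W_\eps)$ is at least the Bayes risk over such bounded estimators, minus $o(\rho^2)$.

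\emph{The Bayes risk.} In the model where $(X^{(i)},c^{(i)})_{i\le N}$ is fully observed, Girsanov's formula gives a likelihood that is smooth in $\theta$. Its score for $\theta_\iota$ is $\sum_iS^{b_\theta}_{\phi_\iota}(X^{(i)})$. Let $\mathsf s_\iota(\theta_\iota)$ be the score of the prior. Integration by parts in $\theta_\iota$ gives
\[
\E\Bigl[\langle\widetilde b-b_\theta,\phi_\iota\rangle\Bigl(\sum_iS^{b_\theta}_{\phi_\iota}(X^{(i)})+\mathsf s_\iota\Bigr)\Bigr]=\|\phi_\iota\|_2^2 .
\]
The first factor depends only on $\theta$ and the $\mathcal O^{(i)}$. So we may replace each path score by its conditional expectation given $(\theta,\mathcal O^{(i)})$. Given $\theta$, these conditional expectations are independent and centered. Let $\overline{\mathcal I}_\iota$ be the prior mean of $\mathcal I_{b_\theta}(\phi_\iota)$. The inequalities of Bessel and Cauchy--Schwarz yield
\begin{equation}\label{vt}
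\E\|\widetilde b-b_\theta\|_{2,I}^2\ge\sum_\iota\frac{(1-\eps)^2}{N\overline{\mathcal I}_\iota+(1+\eps)\sigma_\iota^{-2}} .
\end{equation}

Put $\Delta_\iota=(\overline{\mathcal I}_\iota-f_Q/a_p)_+$. For fixed $(k,p)$, the fields $u_Q=|Q|^{1/2}\phi_\iota$ are bounded by $2^{d/2}$, and
\[
\int u_Q^\top a^{-1}u_Qf_0\le\frac{|Q|f_Q}{a_p}+C\int_Q\Bigl|f_0-\frac1{|Q|}\int_Qf_0\Bigr| .
\]
The last terms have sum $o(1)$. Apply Lemma~\ref{lem:info} to the boxes with $\Delta_\iota>0$, for each $\theta$, and integrate over the prior. This gives $\sum_\iota|Q|\Delta_\iota\to0$.

Finally, $Nf_Q/a_p+\sigma_\iota^{-2}=Nf_Q/(a_p(1-t_k))$, and $1/(x+y)\ge1/x-y/x^2$ for $x>0$, $y\ge0$. So \eqref{vt} is at least
\[
\frac{(1-\eps)^2}{1+\eps}\sum_\iota\Bigl(\frac{a_p(1-t_k)}{Nf_Q}-\frac{C\Delta_\iota}N\Bigr)\ge\frac{(1-\eps)^3}{1+\eps}\,\frac{c^\eps V^\eps-o(1)}{N\rho^\gamma}.
\]
By the choice of $\rho$ and \eqref{c12}, the right side is $\mathsf P_\al L^{2(1-s)}(V^\eps/N)^s$ times a factor that tends to one as $N\to\infty$ and then $\eps\to0$. Since $V^\eps\uparrow V_0$, the lemma follows.
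\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:nik}}

For small $\eps$, $\mathcal W_\eps\subset\mathcal W$. By \eqref{fG}, $V_0$ is comparable to $\int_I1/G$. So Lemma~\ref{lem:lower} gives part (ii). Applied with $L/2$, it also gives the lower bounds of the corollary, whose upper bounds follow from Proposition~\ref{prop:known}.

Assume now that $\int_I1/G<\infty$. As $\|b\|_\infty\to0$, $\PP_b\to\PP_0$ in total variation, so $f_b\to f_0$ in $L^1$. Since $1/f_b\le1/(c_-G)$, dominated convergence gives $V_b\to V_0$. Letting $\eps\to0$ in Lemma~\ref{lem:lower} proves the lower bound in (i).

For the upper bound, the set $O=\{G>0\}\cap\Int I$ is open and has full measure in $I$. Given $\eps>0$, choose a nonempty finite union $I'\subset O$ of closed dyadic subcubes of $I$ with $\int_{I\setminus I'}1/G\le\eps$. Choose a finite union $J\subset O$ of lattice cubes with $I'\subset\Int J$. By lower semicontinuity and \eqref{fG}, $f_b$ is bounded below on $J$, uniformly in $b$.

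On $I'$, use $\widehat b_N$ with $r\ge\max_j\alpha_j$. By Corollary~\ref{cor:adapt}(ii), its risk there is at most $(\mathsf P_\al L^{2(1-s)}+o(1))(V_b/N)^s$. On $I\setminus I'$, which is a union of boxes for large $N$, use $\check b$ with $\rho^{2+\gamma}=\eps/N$. By \eqref{local}, its risk there is at most $C(\eps/N)^s$, with $C$ independent of $\eps$. Since $\inf_bV_b>0$, letting $\eps\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:vanish}}

The upper bound follows from Proposition~\ref{prop:known}. Let $\mathfrak R_k^{\rm full}$ be the minimax risk over $\mathcal N_{\rm Lip}$ for $k$ fully observed paths. By \cite[Theorem~4.1]{H}, $\mathfrak R_k^{\rm full}\ge ck^{-s}$ for large $k$. By monotonicity, $\mathfrak R_k^{\rm full}\ge c(1+k)^{-s}$ for all $k\ge0$, with a smaller $c$.

Let $\xi_i$ be independent Bernoulli$(\pi)$ variables, independent of the paths. Take $D^{(i)}(t)=(-\infty,(2\xi_i-1)R]^d$, with $I\subset(-R,R)^d$. Then $G=\pi$ on $I$. Suppose that all paths stay in $(-R,R)^d$. Then the paths with $\xi_i=1$ are seen exactly, and the others give $Y=(-R,\dots,-R)$ and $\delta=0$. Call \emph{ideal} the experiment in which the data always have this form.

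The drifts are uniformly bounded on $I$, so we may restrict attention to bounded estimators. The two minimax risks then differ by at most $CN\sup_b\PP_b(\sup_t|X(t)|\ge R)$. By linear growth, this tends to zero as $R\to\infty$.

By Markov's inequality, $\sum_i\xi_i\le\lfloor2N\pi\rfloor$ with probability at least $1/2$. Given this event, an estimator in the ideal experiment is a randomized estimator based on $\lfloor2N\pi\rfloor$ full paths. Randomization does not help, because the loss is convex. So the ideal minimax risk is at least $\frac12\mathfrak R^{\rm full}_{\lfloor2N\pi\rfloor}\ge c'(1+N\pi)^{-s}$. Choose $R$ large enough. \qed

\subsection{Proof of Proposition~\ref{prop:recover}}

(a) Brownian motion in dimension $d\ge2$ does not hit points. By Girsanov's theorem and localization, $X$ avoids the origin on $[t_0,T]$. The direction $U=X/|X|=Y/|Y|$ is therefore observed. By It\^o's formula,
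\[
\frac d{dt}\sum_j\langle U_j\rangle(t)=\frac{\tr a-U(t)^\top aU(t)}{|X(t)|^2}.
\]
The numerator is observed, and it is positive because $d\ge2$. This determines $|X(t)|$, and hence $X(t)$.

(b) Here $Y_1=X_1$ and $d\langle Y_1\rangle/dt=(2+\tanh X_2)^2$, which determines $X_2$. \qed

\end{document}
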